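# Reservoir Computing at the Edge of Quenched Chaos: A Square-Root Law for the Information Capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

Choi and Kim proposed a reservoir of coupled Lorenz oscillators held near explosive death. In their simulations it works best near the transition and outperforms a Kuramoto reservoir, but its information capacity stops growing at about 150 nodes. We give a rigorous theory of this reservoir under readout noise $\sigma$ and remove the saturation. We locate the critical line in closed form and show that $2N$ eigenvalues of the $N$-node network become critical together. With one input node and fixed noise, the capacity stays bounded. If the same network is driven weakly at all nodes with alternating signs, its maximal capacity is of order $\sqrt N/(\sigma\log^5N)$, attained only at a distance of order $\sigma\log^5N/\sqrt N$ from the critical line. In this window we obtain an asymptotically exact formula for the capacity. A Kuramoto reservoir that stays phase-locked has only polylogarithmic capacity.

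## 1 Introduction

In reservoir computing (RC), a fixed dynamical system is driven by a signal and only a linear readout is trained [1]. The quality of the system can be measured by its total information capacity, which counts the orthogonal functions of the input that the readout can reproduce [2]. Without noise this number is a rank. With noise, only sufficiently strong responses contribute [3, 4].

Computing power is often expected to peak near a phase transition [5], although this can fail [6]. Choi and Kim built reservoirs on two abrupt transitions. One uses explosive synchronization (ES) of Kuramoto oscillators [7]. The other, called quenched chaos (QC) [8], uses the explosive death of Lorenz oscillators found by Verma et al. [9]. They observed that QC works best along a critical line and is far more accurate than ES. They also observed that its capacity declines beyond about 150 nodes. Mandal and Shrimali later used explosive death induced by an environment [10]. The evidence on performance in these works is numerical.

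Existing theory treats other systems or other quantities. For linear networks, the trade-off between damping and noise was analysed in [11], and resonator reservoirs were proposed in [12]. A $\sqrt N$ law for the Fisher memory of saturating feedforward networks appears in [13]. Mean-field calculations cover random neural networks [14, 15]. The closest rigorous work on oscillators is by Chiba, Taniguchi and Sumi [16]. They show that the order parameters of an infinite Kuramoto reservoir form a complete system on a time interval just beyond its bifurcation. Their result does not quantify capacity at finite size or precision.

Our goal is to determine the capacity of the full nonlinear QC network and to make it grow with $N$. We keep the equations and readout of [8] and change only where the input enters. At fixed noise, with $s$ readout samples per node, we prove the following.

| Reservoir | Total capacity |
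|---|---|
| QC with one input node, as in [8] | at most $s+o(1)$ |
| ES with Gaussian frequencies, while locked | $O(\log^2N)$ |
| QC with weak alternating input, at a fixed distance from the critical line | $O(\log N)$ |
| QC with weak alternating input, at the best distance | of order $\sqrt N/(\sigma\log^5N)$ |

The square root has a simple origin. At distance $\varepsilon$ from the critical line, the network resolves about $1/\varepsilon$ frequencies. The amplitudes are kept below $\sqrt\varepsilon$, the size of the unstable Hopf cycle of the Lorenz system [17], so the total signal-to-noise ratio is at most about $N\varepsilon/\sigma^2$. These two limits meet at $\varepsilon=\sigma/\sqrt N$.

The main difficulty is that a direct estimate of the quadratic terms allows only amplitudes of order $\varepsilon$. We reach $\sqrt\varepsilon$, up to logarithms, by a Poincaré normal form for the whole network that is uniform in $N$.

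## 2 Model

### 2.1 Reservoir of Lorenz oscillators with a masked input

The reservoir of [8] is

$$
\begin{aligned}
w_i^{-1}x_i'&=10(y_i-x_i)+K(Q\bar x-x_i),\\
w_i^{-1}y_i'&=-x_iz_i+\rho x_i-y_i,\\
w_i^{-1}z_i'&=x_iy_i-\tfrac83z_i,
\end{aligned}\tag{1}
$$

where $\bar x=N^{-1}\sum_ix_i$, $Q=0.7$ and $1\le w_1\le\dots\le w_N\le1.3$. We take $0\le K\le3$ and write $L=\log N$.

We assume that the frequencies are *equidistributed*: if $[1,1.3]$ is cut into $\lfloor N/L^2\rfloor$ equal cells, every cell contains $(1+o(1))L^2$ of them. This holds for equal spacing. By the Chernoff bound and the Borel–Cantelli lemma, it also holds almost surely for independent uniform frequencies. All later probabilities refer to the input.

The inputs $u_0,u_1,\dots$ are independent, with a common bounded law of mean 0 and variance 1. The network starts in its death state. At time $k\tau$, each $x_i$ is increased by $b\eta_iu_k$. Here $b>0$ is the drive strength and $\eta_i\in\{-1,0,1\}$ is the mask.

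For a scalar input, the scheme of [8] has a single nonzero $\eta_i$. We propose the **alternating mask** $\eta_i=(-1)^i$. Both masks are *balanced*, meaning that $|\eta_1+\dots+\eta_i|\le1$ for every $i$.

### 2.2 Readout and capacity

The network is observed at $T=n\tau$, where $N\le n\le N^\kappa$ and $\kappa\ge1$ is any fixed number. The readout vector is

$$
\mathbf y=\big(x_i'(T-j\Delta t)\big)_{1\le i\le N,\ 0\le j<s},
$$

with values taken just after any kick. Each entry is measured with independent centred noise of variance $\sigma^2$, where $N^{-1/2}\le\sigma\le1$.

Throughout, $N$ is large. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\tau,\Delta t,s,\kappa$ and the input law. The letter $c$ denotes a small positive constant, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Let $\Sigma$ be the covariance of $\mathbf y$. For a centred target $v$ of unit variance, one minus the least mean-square error of an affine readout equals

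$$
\operatorname{Cov}(\mathbf y,v)^{\mathsf T}(\Sigma+\sigma^2I)^{-1}\operatorname{Cov}(\mathbf y,v).
$$

Summing over an orthonormal basis of all centred functions of the input gives the total capacity [2–4]:

$$
\mathcal C=\mathcal C(\mathbf y)=\operatorname{tr}f(\Sigma/\sigma^2)\le sN,\qquad f(x)=\frac{x}{1+x}.\tag{2}
$$

We use three elementary facts. The third adapts the classical argument for eigenvalues of analytic kernels [18].

**Lemma 1.**

(a) For every deterministic subspace $V$, $\ \mathcal C\le\dim V+\sigma^{-2}\,\mathbb E\operatorname{dist}(\mathbf y,V)^2$.

(b) $\big|\mathcal C(\mathbf y)^{1/2}-\mathcal C(\tilde{\mathbf y})^{1/2}\big|\le\sigma^{-1}(\mathbb E|\mathbf y-\tilde{\mathbf y}|^2)^{1/2}$.

(c) Split the readouts into at most $q$ fixed groups. Suppose that, on an event $\mathcal G$, each group consists of values of a random function that is analytic and bounded by $R$ on a fixed disc. Suppose the values are taken at fixed points of the concentric disc of half the radius. Then

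$$
\mathcal C\lesssim q\log\Big(2+\frac{NR^2}{q\sigma^2}\Big)+\sigma^{-2}\,\mathbb E\big[|\mathbf y|^2;\mathcal G^c\big].
$$

*Proof.* Completing the square gives

$$
\mathcal C=\min_P\big\{\|P\|_2^2+\sigma^{-2}\,\mathbb E|(I-P)(\mathbf y-\mathbb E\mathbf y)|^2\big\},
$$

with minimizer $P=f(\Sigma/\sigma^2)$. For (a), take the projection onto $V$. For (b), use the minimizer of one vector for the other, and apply Minkowski's inequality with $\|I-P\|\le1$.

For (c), Taylor polynomials of degree less than $d$ approximate each readout on $\mathcal G$ within $2R\,2^{-d}$. Their values lie in a fixed space of dimension at most $qd$. Apply (a) with $d=\lceil\log_4(2+NR^2/(q\sigma^2))\rceil$. ∎

## 3 The criticality of the death state

Put $\alpha=1+0.03K$ and $p=\frac83(\rho/\alpha-1)$. In the death state, every oscillator rests at $(\sqrt p,\alpha\sqrt p,\rho-\alpha)$. Let $X_i$ be the deviation of oscillator $i$, and set

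$$
\|X\|=\max_i|X_i|,\qquad m(X)=\frac1N\sum_ie_1^{\mathsf T}X_i.
$$

Between kicks, Eq. (1) reads

$$
X'=AX+\mathcal B(X),\qquad AX=A_0X+h\,m(X).\tag{3}
$$

Here $A_0=\operatorname{diag}(w_iJ)$, $h=(KQw_ie_1)_i$ and $\mathcal B(X)=(w_iB(X_i))_i$, with

$$
J=\begin{pmatrix}-10-K&10&0\\ \alpha&-1&-\sqrt p\\ \alpha\sqrt p&\sqrt p&-8/3\end{pmatrix},\qquad B(x,y,z)=(0,-xz,xy).
$$

A kick adds $bu_k\boldsymbol\eta$ to $X$, where $\boldsymbol\eta=(\eta_ie_1)_i$.

The characteristic polynomial of $J$ is $\lambda^3+a\lambda^2+a_2\lambda+a_3$, where

$$
a=K+\tfrac{41}3,\qquad a_2=p+\tfrac13(88+10.1K),\qquad a_3=(20+1.3K)p+\tfrac{5.6}3K.
$$

Hence $aa_2-a_3=\frac13(19+0.9K)(p_c-p)$, and this vanishes on the line $\rho=\rho_c(K)$ given by

$$
p_c=\frac{(K+11)(328+30.3K)}{57+2.7K},\qquad \rho_c(K)=(1+0.03K)\Big(1+\frac38p_c\Big).\tag{4}
$$

For example, $\rho_c(0)\approx24.74$, $\rho_c(0.8)\approx28.0$ and $\rho_c(3)\approx37.9$.

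Near this line, $J$ has eigenvalues $\mu_1=\mu=-\varepsilon+\mathrm i\Omega$, $\mu_2=\bar\mu$ and $\mu_3=-a+2\varepsilon$. Since $aa_2-a_3=2\varepsilon|\mu+\mu_3|^2$, the number $\varepsilon$ has the sign and order of $\rho_c-\rho$. We use it as the distance from the line.

The transfer function of one oscillator is

$$
G(\lambda)=e_1^{\mathsf T}(\lambda-J)^{-1}e_1=\frac{(\lambda+1)(\lambda+8/3)+p}{\det(\lambda-J)}=\frac r{\lambda-\mu}+\frac{\bar r}{\lambda-\bar\mu}+\frac{r_3}{\lambda-\mu_3},
$$

with $r_3=1-2\operatorname{Re}r$. On the line, $\Omega^2=a_2$ and

$$
r=\frac{11}6\,\frac{1+\mathrm i\beta}{a+\mathrm i\Omega},\qquad\beta=\frac{80+10.1K}{11\Omega}.
$$

The function $p_c$ is increasing on $[0,3]$ and lies between $63.2$ and $90.1$. It follows that $9.6<\Omega<11.4$, and that $\beta$ and $\Omega/a$ both lie in $[0.57,1.05]$. In particular $|\arg r|<0.37$. By continuity there is $\varepsilon_0>0$ such that, for $|\varepsilon|\le\varepsilon_0$,

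$$
9.6<\Omega<11.4,\quad|\mu_3|>13.6,\quad0.1<|r|<0.17,\quad\cos\arg r>0.9,\quad0<r_3<1.\tag{5}
$$

We decrease $\varepsilon_0$ when needed. We call $\varepsilon$ **admissible** if $L^3/N\le\varepsilon\le\varepsilon_0$.

**Theorem 1.** If $\varepsilon$ is admissible, every eigenvalue of $A$ has real part less than $-\varepsilon/2$. If $-\varepsilon_0\le\varepsilon<0$, exactly $2N$ eigenvalues have positive real part.

Thus Eq. (4) is the critical line of the network, and $2N$ eigenvalues cross the imaginary axis within distance $O(L^3/N)$ of it.

*Proof.* We use a dispersion function, as in [19]. With $\mathcal R=(\lambda-A_0)^{-1}$ and $D(\lambda)=1-KQN^{-1}\sum_jG(\lambda/w_j)$,

$$
(\lambda-A)^{-1}X=\mathcal RX+\frac{m(\mathcal RX)}{D(\lambda)}\,\mathcal Rh,\qquad m\big((\lambda-A)^{-1}X\big)=\frac{m(\mathcal RX)}{D(\lambda)}.\tag{6}
$$

Let $\varepsilon$ be admissible and put $\Psi(\lambda)=N^{-1}\sum_jw_j/(\lambda-\mu w_j)$. On $\operatorname{Re}\lambda=-\varepsilon/2$, the real part of each summand is positive and has logarithmic derivative $O(1/\varepsilon)$ in $w_j$. The cells have width $o(\varepsilon)$, so

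$$
\operatorname{Re}\Psi\le(1+o(1))\frac{1.3}{0.3}\operatorname{Re}\int_1^{1.3}\frac{dw}{\lambda-\mu w}.
$$

The integral is $-\mu^{-1}\log\frac{\lambda-1.3\mu}{\lambda-\mu}$. The logarithm has imaginary part in $(-\pi,\pi)$ and real part $O(\log(1/\varepsilon))$. Therefore

$$
\operatorname{Re}\Psi\le\frac{13\pi}{3\Omega}+O\big(\varepsilon\log(1/\varepsilon)\big)+o(1)<1.5.
$$

By the maximum principle, this holds for all $\operatorname{Re}\lambda\ge-\varepsilon/2$. If also $\operatorname{Im}\lambda\ge0$, then $|w/(\lambda-\bar\mu w)|\le1/9.6$ and $|w/(\lambda-\mu_3w)|\le1/13.5$. Since $KQ\le2.1$, Eq. (5) gives

$$
|D|\ge\operatorname{Re}\frac{\bar rD}{|r|}\ge0.9-2.1\Big(0.17\cdot1.5+\frac{0.17}{9.6}+\frac1{13.5}\Big)>0.1.\tag{7}
$$

Conjugation covers $\operatorname{Im}\lambda<0$, and Eq. (6) proves the first claim.

If $\varepsilon<0$, then $\operatorname{Re}\Psi<0$ on the imaginary axis. So Eq. (7) holds there, even when $h$ is multiplied by any number in $[0,1]$. No eigenvalue crosses the axis as $A_0$ is deformed into $A$, and $A_0$ has $2N$ unstable eigenvalues. ∎

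From now on $\varepsilon$ is admissible.

**Lemma 2.** For every $X$,

$$
\|e^{tA}X\|\lesssim L^2e^{-\varepsilon t/2}\|X\|,\qquad\int_0^\infty e^{\varepsilon t}|m(e^{tA}X)|^2dt\lesssim L^2\|X\|^2.\tag{8}
$$

For a balanced mask and every $t\ge0$,

$$
\|(e^{tA}-e^{tA_0})\boldsymbol\eta\|\lesssim L^{-2}e^{-\varepsilon t/2},\qquad\sum_{k\ge0}|m(e^{(t+k\tau)A}\boldsymbol\eta)|^2\lesssim1.\tag{9}
$$

*Proof.* On the line $\lambda=-\varepsilon/2+\mathrm i\omega$,

$$
\|(\lambda-wJ)^{-1}\|\lesssim\chi(\omega,w):=\big(\varepsilon+\big||\omega|-\Omega w\big|\big)^{-1}.
$$

Equidistribution and direct integration give

$$
\frac1N\sum_j\chi(\omega,w_j)\lesssim\frac L{1+|\omega|},\qquad\int_{\mathbb R}\frac{\chi(\omega,w)}{1+|\omega|}\,d\omega\lesssim L.
$$

Thus $|m(\mathcal RX)|\lesssim L\|X\|/(1+|\omega|)$. In view of Eq. (7), Laplace inversion of the rank-one term in Eq. (6) gives the first bound in Eq. (8). Plancherel's theorem gives the second.

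The function $w\mapsto e_1^{\mathsf T}(\lambda-wJ)^{-1}e_1$ has supremum and total variation at most a constant times

$$
\sup_w\chi+\int_1^{1.3}\chi^2\,dw\lesssim\frac1{\varepsilon(1+|\omega|)}.
$$

For a balanced mask, summation by parts and $N\varepsilon\ge L^3$ therefore give $|m(\mathcal R\boldsymbol\eta)|\lesssim L^{-3}/(1+|\omega|)$. Laplace inversion yields the first bound in Eq. (9).

Put $g(t)=m(e^{tA}\boldsymbol\eta)$. Plancherel's theorem gives $\int|g|^2\lesssim L^{-6}$, and Eq. (8) with $X=A\boldsymbol\eta$ gives $\int|g'|^2\lesssim L^2$. The last claim follows from $\sum_k|g(t+k\tau)|^2\lesssim\int(|g|^2+|gg'|)$. ∎

For a vector measure $F$ on an interval $[0,t_1]$, define the averaged size

$$
\langle F\rangle=\sup_{t\le t_1}\ \varepsilon\int_{[0,t]}e^{-\varepsilon(t-t')/4}\,\|dF(t')\|.
$$

Functions are treated as densities, so $\langle g\rangle\le4\sup|g|$. The train of kicks has averaged size $O(b)$.

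If $W(t)=\int_{[0,t]}e^{(t-t')A}dF(t')$, then

$$
\|W(t)\|\lesssim L^2\varepsilon^{-1}\langle F\rangle,\qquad\langle m(W)\rangle\lesssim L\varepsilon^{-1/2}\langle F\rangle.\tag{10}
$$

The first bound is immediate from Eq. (8). For the second, Eq. (8) and Cauchy–Schwarz give $\int_0^\infty e^{\varepsilon t/4}|m(e^{tA}X)|\,dt\lesssim L\varepsilon^{-1/2}\|X\|$, and we apply Fubini's theorem.

**Lemma 3.** Let $U$ consist of finitely many jumps and a bounded density. Let $X$ and $Y$ start from zero and solve

$$
dX=(AX+\mathcal B(X))\,dt+dU,\qquad dY=AY\,dt+dU.
$$

Suppose $\|X\|\le R\le\sqrt\varepsilon/L^2$ on $[0,t_1]$, and put $\Lambda=\langle U\rangle+\langle m(Y)\rangle+R^2$. Then, on that interval,

$$
\langle m(X)\rangle\lesssim\Lambda,\qquad\|X-Y\|\lesssim R^2+L^2\varepsilon^{-1}R\Lambda.
$$

*Proof.* We first exclude quadratic resonances. Let $\nu_{jkl}=w_j(\mu_k+\mu_l)$. At $\varepsilon=0$, the number $\nu_{jkl}/w_i$ is a factor in $[1/1.3,1.3]$ times one of

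$$
0,\qquad\pm2\mathrm i\Omega,\qquad-a\pm\mathrm i\Omega,\qquad-2a.
$$

Its distance from $\{\pm\mathrm i\Omega,-a\}$ is at least $(2/1.3-1)\cdot9.6>5.1$. For small $\varepsilon_0$, its distance from the spectrum of $J$ still exceeds 5. Hence

$$
|D(\nu_{jkl})-1|\le2.1\cdot1.34/5<0.6.
$$

Let $\iota_j$ place a vector at node $j$. By Eq. (6), $(\nu_{jkl}-A)^{-1}\iota_jv$ has size $O(|v|)$ at node $j$ and $O(|v|/N)$ at every other node.

Let $\zeta_{jk}$ be the coordinates of $X_j$ in a unit eigenbasis of $J$, and write $B(X_j)=\sum_{k,l}\zeta_{jk}\zeta_{jl}B_{kl}$. Define

$$
\mathcal H(X)=\sum_{j,k,l}w_j\zeta_{jk}\zeta_{jl}\,(\nu_{jkl}-A)^{-1}\iota_jB_{kl}.
$$

Uniformly in $N$, we have $\|\mathcal H(X)\|\lesssim\|X\|^2$ and $\|\mathcal H'(X)\|\lesssim\|X\|$. By construction,

$$
\mathcal H'(X)A_0X=A\mathcal H(X)+\mathcal B(X).
$$

It follows that $W=X-\mathcal H(X)-Y$ solves $dW=AW\,dt+dF$. Between jumps,

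$$
dF=-\mathcal H'(X)\big[(h\,m(X)+\mathcal B(X))\,dt+dU\big].
$$

At a jump $\Delta U$, the measure $F$ has an atom of size $O(R\|\Delta U\|)$. Thus $\langle F\rangle\lesssim R(\langle m(X)\rangle+\Lambda)$, and Eq. (10) gives

$$
\langle m(X)\rangle\lesssim\Lambda+L\varepsilon^{-1/2}R\big(\langle m(X)\rangle+\Lambda\big).
$$

Since $L\varepsilon^{-1/2}R\le1/L$, the first claim follows. Then $\langle F\rangle\lesssim R\Lambda$, and Eq. (10) gives the second. ∎

We call the drive **weak** if $b\le\varepsilon/L^5$. Up to logarithms, this is exactly the condition for the amplitudes to stay below $\sqrt\varepsilon$, as we now show. Let $Y$ be the linear response to the kicks, and put $R_0=bL/\sqrt\varepsilon$.

**Proposition 1.** Let the mask be balanced and nonzero.

(a) If the drive is weak, there is an event $\mathcal G$ of probability at least $1-e^{-cL^2}$ on which, throughout $[0,T]$,

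$$
\|X\|\le2R_0\le\frac{2\sqrt\varepsilon}{L^4},\qquad\|X-Y\|\lesssim\frac b{L\sqrt\varepsilon},\qquad\langle m(X)\rangle\lesssim bL.
$$

(b) If the drive is not weak, then $\sup_{t\le T}\|X(t)\|>\sqrt\varepsilon/L^6$ with probability at least $c$.

*Proof.* Each coordinate of $Y(t)$ is a linear form in the inputs. By Eq. (9), its squared coefficients sum to $O(b^2/\varepsilon)$. For $m(Y(t))$ they sum to $O(b^2)$. Apply Hoeffding's inequality at all times in $(\tau/N)\mathbb Z\cap[0,T]$. There are polynomially many such times, and between them $Y$ changes by $O(\|Y\|/N)$. So for every $b>0$, the event

$$
\mathcal G=\{\|Y\|\le R_0\text{ and }|m(Y)|\le bL\text{ on }[0,T]\}
$$

has probability at least $1-e^{-cL^2}$.

(a) Work on $\mathcal G$, and stop when $\|X\|$ first reaches $2R_0$. Up to and including that time, $\|X\|\le3R_0$. Lemma 3 applies with $\Lambda\lesssim bL$ and gives $\|X-Y\|\lesssim R_0/L^2$. Hence $\|X\|<2R_0$, so the stopping time is not reached and all three bounds hold.

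(b) Suppose that $\mathcal G$ occurs and $\|X\|\le R=\sqrt\varepsilon/L^6$ on $[0,T]$. Since $b>\varepsilon/L^5$, Lemma 3 gives $\|Y(T)\|\lesssim b/(L\sqrt\varepsilon)$.

On the other hand, $|e^{twJ}e_1|\gtrsim e^{-1.3\varepsilon t}$ because $|r|>0.1$. For a node with $\eta_i\ne0$, Eq. (9) then gives $\mathbb E|Y_i(T)|^2\asymp b^2/\varepsilon$ and $\mathbb E|Y_i(T)|^4\lesssim b^4/\varepsilon^2$. By the Paley–Zygmund inequality, $|Y_i(T)|\ge cb/\sqrt\varepsilon$ with probability bounded below. The two bounds on $Y(T)$ are incompatible for large $N$, which proves (b). ∎

We also need a crude bound outside $\mathcal G$. For $V_i=x_i^2+y_i^2+(z_i-\rho-10)^2$,

$$
\frac{V_i'}{2w_i}=-10x_i^2-y_i^2-\tfrac83z_i(z_i-\rho-10)+Kx_i(Q\bar x-x_i).\tag{11}
$$

The coupling terms have nonpositive sum, so $\sum_iV_i/w_i$ grows at rate $O(N)$ at most. For $b\le1$, a kick raises its square root by $O(\sqrt N)$. Thus $X$ is polynomially bounded in $N$ on $[0,T]$, and so is $Y$. The event $\mathcal G^c$ therefore contributes $o(1)$ to the expectations in Lemma 1, even after division by $\sigma^2$.

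## 4 Results

### 4.1 Capacity near the critical line

Define the signal-to-noise parameter

$$
S=\frac{2\pi s|r|^2\Omega}{0.3\,\tau}\cdot\frac{Nb^2}{\sigma^2}.
$$

For $t\ge0$ and $\xi\in[-\pi,\pi]$, put

$$
\varphi_t(\xi)=S\sum w^2e^{-2wt},
$$

where the sum runs over both signs and all $w\in[1,1.3]$ with $\pm\Omega\tau w\equiv\xi\pmod{2\pi}$.

**Theorem 2.** Let the mask be alternating, $\varepsilon$ admissible and the drive weak.

(a) The capacity satisfies $\mathcal C\lesssim1+\varepsilon^{-1}\log(1+S)$.

(b) Let $N\to\infty$ and $\varepsilon\to0$, with $S$ in a compact subset of $(0,\infty)$. Then

$$
\mathcal C=\frac{1+o(1)}{2\pi\varepsilon\tau}\int_0^\infty\!\!\int_{-\pi}^{\pi}f(\varphi_t(\xi))\,d\xi\,dt.\tag{12}
$$

For $\tau\le0.2$, this is

$$
\boxed{\ \mathcal C=(1+o(1))\,\frac\Omega{2\pi\varepsilon}\int_1^{1.3}\log(1+Sw^2)\,\frac{dw}w\ }\tag{13}
$$

(c) In the same limit, let $\tau\ge2.2$. Then linear readouts recover the last $\lfloor1/(\varepsilon\tau)\rfloor$ inputs with average mean-square error at most $14/S+o(1)$.

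*Proof of (a).* The first component of $B$ vanishes, so the readouts are bounded linear functions of $X$. Let $\mathbf y^{\rm lin}$ be the same functions of $Y$. Proposition 1 gives

$$
\sigma^{-2}\,\mathbb E|\mathbf y-\mathbf y^{\rm lin}|^2\lesssim\frac S{\varepsilon L^2}+o(1).\tag{14}
$$

Suppose first that $S\le L$. Write $\mathbf y^{\rm lin}=\sigma\Phi\mathbf u$, where $\mathbf u=(u_n,u_{n-1},\dots)$. By Eq. (9), column $k$ of $\Phi$ has squared norm $O(Se^{-\varepsilon\tau k})$. Apply Lemma 1(a) to the span of the first $\lceil\log(1+S)/(\varepsilon\tau)\rceil$ columns. This proves the bound for $\mathbf y^{\rm lin}$. Since $S/L^2\lesssim\log(1+S)$, Lemma 1(b) and Eq. (14) transfer it to $\mathbf y$.

Now suppose $S>L$, and work on $\mathcal G$. Fix a node $i$. For complex $w$ with $|w-w_i|\le c\varepsilon$, let a test oscillator $X_w$ start at zero, receive the kicks of node $i$, and obey

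$$
X_w'=w\big(JX_w+B(X_w)+KQ\,m(X)e_1\big).
$$

It does not act back on the network. It equals $X_j$ when $w=w_j$ and $\eta_j=\eta_i$.

Let $H=\sum_{k,l}\zeta_k\zeta_l(\mu_k+\mu_l-J)^{-1}B_{kl}$ be the one-node version of $\mathcal H$, and put $Z_w=X_w-H(X_w)$. As in Lemma 3, $Z_w$ solves the test equation without $B$ and with an extra forcing $F_w$. As long as $|X_w|\le4R_0$,

$$
\langle F_w\rangle\lesssim R_0\big(\langle m(X)\rangle+R_0^2+b\big)\lesssim R_0bL.
$$

The difference $Z=Z_w-Z_{w_i}$ satisfies

$$
dZ=wJZ\,dt+(w-w_i)\big(JZ_{w_i}+KQ\,m(X)e_1\big)dt+dF_w-dF_{w_i}.
$$

For small $c$ we have $\|e^{twJ}\|\lesssim e^{-\varepsilon t/2}$, so $|Z|\lesssim(c+L^{-4})R_0$. This improves the assumed bound to $|X_w|\le3R_0$. Since kicks have size $o(R_0)$, the bound holds on all of $[0,T]$.

The readouts of $X_w$ are therefore analytic in $w$ and bounded by $O(R_0)$. Group the readouts by sampling time, mask sign, and frequency interval of length $c\varepsilon/2$. Lemma 1(c) with $q\asymp1/\varepsilon$ gives

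$$
\mathcal C\lesssim\varepsilon^{-1}\log(2+SL^2)\lesssim\varepsilon^{-1}\log(1+S).
$$

*Proof of (b).* **Step 1: reduction to free oscillations.** Define a matrix $\tilde\Phi$ with rows $(b/\sigma)\eta_iv_j(w_i)$, where

$$
v_j(w)=\Big(2\operatorname{Re}\big[wr\mu\,e^{\mu w(k\tau-j\Delta t)}\big]\Big)_{k\ge0}.
$$

Extend $\mathbf u$ by independent inputs before time 0, and extend $\Phi$ by zeros. We have

$$
Ae^{tA}\boldsymbol\eta=A_0e^{tA_0}\boldsymbol\eta+A_0(e^{tA}-e^{tA_0})\boldsymbol\eta+h\,m(e^{tA}\boldsymbol\eta).
$$

By Eq. (9), the last two terms contribute $O(L^{-4}/\varepsilon+1)$ to $\|\Phi-\tilde\Phi\|_2^2$. The eigenvalue $\mu_3$, the columns with $k\tau<s\Delta t$, and the columns with $k>n$ contribute $O(1)$. With Eq. (14), this gives

$$
\sigma^{-2}\,\mathbb E|\mathbf y-\sigma\tilde\Phi\mathbf u|^2=o(1/\varepsilon).\tag{15}
$$

Put $M=\tilde\Phi^{\mathsf T}\tilde\Phi$, which has trace $O(1/\varepsilon)$. By Lemma 1(b), $\mathcal C=\operatorname{tr}f(M)+o(1/\varepsilon)$.

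For positive trace-class matrices, the resolvent identity gives

$$
f(M)-f(M')=(I+M')^{-1}(M-M')(I+M)^{-1}.\tag{16}
$$

So $\operatorname{tr}f$ is 1-Lipschitz in trace norm. We also have $(I+M)^{-1}(I+M')^{-1}=I-f(M)-(I+M)^{-1}f(M')$ and $\|f(M)\|_2^2\le\operatorname{tr}M$. Hence

$$
|\operatorname{tr}f(M)-\operatorname{tr}f(M')|\le|\operatorname{tr}(M-M')|+\|M-M'\|_2\big(\sqrt{\operatorname{tr}M}+\sqrt{\operatorname{tr}M'}\big).\tag{17}
$$

**Step 2: the continuum of frequencies.** In $\ell^2$, we have $|v_j|\lesssim\varepsilon^{-1/2}$ and $|\partial_wv_j|\lesssim\varepsilon^{-3/2}$. The cells have width $o(\varepsilon)$. Replacing $\sum_i$ by $(N/0.3)\int dw$ thus changes $M$ by $o(1/\varepsilon)$ in trace norm.

Expand the products of real parts. The new matrix is the sum of

$$
\Theta_{kl}=\frac{\Omega\tau}\pi\int_1^{1.3}Sw^2e^{-\varepsilon\tau w(k+l)}\cos\big(\Omega\tau w(k-l)\big)\,dw
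$$

and two remainders. The first comes from $|\mu e^{-\mu wj\Delta t}|^2=\Omega^2(1+O(\varepsilon))$ and has trace norm $O(1)$. The second contains the factor $e^{\mu w\tau(k+l)}$. Integration by parts bounds its entries by $O(e^{-\varepsilon\tau(k+l)}/(1+k+l))$, so its trace and squared Hilbert–Schmidt norm are $O(\log(1/\varepsilon))$. By Eq. (17), both remainders change $\operatorname{tr}f$ by $o(1/\varepsilon)$.

**Step 3: Toeplitz blocks.** Integration by parts also gives

$$
|\Theta_{kl}|\lesssim\frac{e^{-\varepsilon\tau(k+l)}}{1+|k-l|}.
$$

Split the indices into blocks of length $\ell=\lfloor\varepsilon^{-1/2}\rfloor$. The entries outside the diagonal blocks have squared sum $O(\log\ell/(\varepsilon\ell))=o(1/\varepsilon)$, and we delete them.

In the block starting at $k_0$, replace $k+l$ by $2k_0$ in the exponential. By the same integration by parts, an entry changes by $O(\varepsilon\ell\,e^{-2\varepsilon\tau k_0}/(1+|k-l|))$. The total change has trace $O(\ell)$ and squared Hilbert–Schmidt norm $O(1)$. By Eq. (17), these two operations change $\operatorname{tr}f$ by $o(1/\varepsilon)$. Each block is now the $\ell\times\ell$ Toeplitz matrix $T_\ell(\varphi_t)$ with symbol $\varphi_t$, where $t=\varepsilon\tau k_0$.

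Szegő's theorem [20] states that, for a bounded real symbol $\varphi$ and $f$ continuous on an interval containing its range,

$$
\ell^{-1}\operatorname{tr}f(T_\ell(\varphi))\longrightarrow\frac1{2\pi}\int_{-\pi}^\pi f(\varphi(\xi))\,d\xi.
$$

The convergence is uniform over our symbols. They form a relatively compact set of integrable functions, and by Eq. (16) both sides are Lipschitz for the norm $\int|\varphi|$. Both sides are also $O(e^{-2t})$. Summing over the blocks gives a Riemann sum of mesh $\varepsilon\tau\ell\to0$, which proves Eq. (12).

If $\tau\le0.2$, then $1.3\,\Omega\tau<\pi$, so the sum defining $\varphi_t$ has at most one term. Eq. (13) follows from

$$
\int_0^\infty f(Sw^2e^{-2wt})\,dt=\frac{\log(1+Sw^2)}{2w}.
$$

*Proof of (c).* Let $\Pi$ select the first $d=\lfloor1/(\varepsilon\tau)\rfloor$ coordinates of $\mathbf u$. For the vector $\sigma\tilde\Phi\mathbf u$, the best readout of $\Pi\mathbf u$ is $\sigma^{-1}\Pi\tilde\Phi^{\mathsf T}(I+\tilde\Phi\tilde\Phi^{\mathsf T})^{-1}$. Its total error is $\operatorname{tr}\Pi(I+M)^{-1}\Pi^{\mathsf T}$. Its norm is at most $1/(2\sigma)$, so by Eq. (15), applying it to the true $\mathbf y$ changes the error by $o(d)$.

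By Eq. (16), replacing $M$ by $M'$ changes this trace by at most the trace norm of $M-M'$, and also by at most $\sqrt d\,\|M-M'\|_2$. Steps 2 and 3 therefore cost $o(d)$.

For $\tau\ge2.2$ we have $0.3\,\Omega\tau>2\pi$. Hence $\varphi_t\ge Se^{-2.6}>S/14$ everywhere when $t\le1$. Every block that meets the first $d$ coordinates is then at least $(S/14)I$, which proves the claim. ∎

**Corollary (square-root law).** Fix $K\in[0,3]$, use the alternating mask, and put $\varepsilon_*=\sigma L^5/\sqrt N$. Over all admissible $\varepsilon$ and all weak drives,

$$
\sup\mathcal C\asymp\frac{\sqrt N}{\sigma\log^5N}.
$$

Any choice that attains a fixed fraction of this supremum has $\rho_c(K)-\rho\asymp\varepsilon_*$.

*Proof.* For the lower bound, take $\varepsilon=\varepsilon_*$ and $b=\sigma/\sqrt N$ in Theorem 2(b). For the upper bound, put $x=\varepsilon/\varepsilon_*$. A weak drive has $S\lesssim x^2$, so Theorem 2(a) gives

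$$
\mathcal C\lesssim1+\varepsilon_*^{-1}\,\frac{\log(1+x^2)}x.
$$

The last factor is bounded, and it tends to zero as $x\to0$ and as $x\to\infty$. ∎

At $\sigma=N^{-1/2}$, the capacity is of order $N/\log^5N$. By Eq. (2), this is within a factor $O(\log^5N)$ of the best possible for any system with $sN$ readouts.

### 4.2 Capacity of the earlier chaotic and regular reservoirs

We first treat the input scheme of [8], allowing strong inputs as well.

**Theorem 3.** Let the input enter a single node and let $\varepsilon$ be admissible. Suppose either that the drive is weak, or that $b\le1$ and $\varepsilon\ge L^3/\sqrt N$. Then

$$
\mathcal C\le s+O(\sigma^{-2}L^{-2}).
$$

*Proof.* Remove the input node $i$ from Eq. (3), keeping the normalization $1/N$. Eqs. (7), (8), (10) and Lemma 3 remain valid, because their proofs only bound sums of nonnegative terms from above. The remaining nodes are forced by $h\,e_1^{\mathsf T}X_i/N$.

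While those nodes stay within distance 1 of the death state, we have a bound $|X_i|\le R_{\rm in}$. For a weak drive, take $R_{\rm in}=2R_0$ on $\mathcal G$. In the other case, Eq. (11) gives $V_i'\le-cV_i+O(1)$, and each kick adds $O(1)$ to $\sqrt{V_i}$. So we may take $R_{\rm in}=O(1)$.

Put $R_1=L^2R_{\rm in}/(N\varepsilon)$. In both cases $NR_1^2\lesssim L^{-2}$, and hence $R_1\lesssim\sqrt\varepsilon\,L^{-5/2}$. By Eq. (10), the linear response of the remaining nodes is $O(R_1)$. In Lemma 3 with $R\asymp R_1$,

$$
\Lambda\lesssim R_1\sqrt\varepsilon/L+R_1^2\lesssim\varepsilon L^{-7/2},
$$

so the nonlinear correction is $o(R_1)$.

The stopping argument of Proposition 1 now shows that the remaining nodes and their readouts stay $O(R_1)$. Apply Lemma 1(a), with $V$ spanned by the $s$ coordinates of the input node. ∎

The ES reservoir used for comparison in [8] is

$$
\theta_i'=\omega_i+|\omega_i|\,\Gamma\sin(\psi-\theta_i),\qquad\Gamma e^{\mathrm i\psi}=\frac g{N-1}\sum_je^{\mathrm i\theta_j},\tag{18}
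$$

with a fixed coupling $g$. We start it in a phase-locked state, add $b\eta_iu_k$ to $\theta_i$ for any $b$ and any mask, and read out $\theta_i'$ as in Section 2.2.

We say that it *stays locked with margin* $\gamma>0$ if, with probability at least $1-e^{-cL^2}$,

$$
\Gamma\cos(\theta_i-\psi)\ge\gamma\quad\text{on }[0,T].
$$

The inequality must also hold in the initial state. A bounded number of designated nodes, such as input nodes, may be exempt.

**Theorem 4.** Suppose $0<\omega_-\le|\omega_i|\le\omega_+\le N$, and suppose that Eq. (18) stays locked with a fixed margin $\gamma$. Then

$$
\mathcal C\lesssim\big(1+\log(\omega_+/\omega_-)\big)\log N,
$$

where the constant also depends on $g$, $\gamma$ and the number of exempt nodes.

*Proof.* The exempt nodes contribute $O(1)$. For any other node $i$, take a test oscillator with the same frequency sign, kicks and mean field. Replace $|\omega_i|$ by a complex $w$ with $|w-|\omega_i||\le c|\omega_i|$.

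Let $\bar\omega$ be the common frequency of the initial state. Start the test oscillator at its locked phase $\psi+\arcsin((\pm1-\bar\omega/w)/\Gamma)$. Since $|\bar\omega|\le(1+\Gamma)|\omega_i|$, the margin makes this phase analytic in $w$ and within $O(c)$ of $\theta_i$.

The phase difference $\delta$ between the test oscillator and node $i$ has no jumps. While $|\delta|\le1$, it obeys

$$
\delta'=-|\omega_i|\,\Gamma\cos(\theta_i-\psi)\,\delta+|\omega_i|\,O(|\delta|^2+c).
$$

For small $c$ it therefore stays $O(c)$. The test readouts are analytic in $w$ and bounded by $O(\omega_+)$.

Grouping by sampling time, frequency sign, mask value and disc gives $q\lesssim1+\log(\omega_+/\omega_-)$ groups. Lemma 1(c) completes the proof. ∎

For the standard Gaussian frequencies of [7], almost surely $N^{-3}\le|\omega_i|\le N$ for large $N$. The bound is then $O(\log^2N)$.

The margin does not vanish at the transition. Take equally many frequencies of each sign and put $g'=gN/(N-1)$. The locked phases are $\psi\pm\phi$, where $g'\sin2\phi=2$ and $\phi\le\pi/4$. Their margin is $g'\cos^2\phi\ge1$, even at the endpoint $g'=2$ of the locked branch.

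## 5 Discussion

Choi and Kim suggested that the advantage of QC reflects the dimension lost by the attractor at the transition. The results above identify a mechanism that can be computed. At the death transition every Lorenz oscillator loses its damping, each at its own frequency. In a locked Kuramoto network each oscillator keeps its damping, even when the collective state is about to disappear.

A single input node cannot exploit the $2N$ critical modes at finite precision, because it reaches them with strength $1/N$. The alternating mask excites all of them and nearly cancels in the mean field. It turns a bounded capacity into one of order $N^{1/2-o(1)}$ and fixes where the reservoir should be operated.

The results have limits. They are asymptotic, the power of the logarithm is not optimized, and they do not predict the numerical values reported in [8]. Noise enters only at the readout. The square-root law is optimal among weak drives. By Proposition 1 these include every drive that keeps the amplitudes below $\sqrt\varepsilon/L^6$ with probability tending to one, but we do not analyse larger excursions or the revived chaotic state.

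Finally, the capacity in Eq. (12) is asymptotically linear memory. By Eq. (14) and Bessel's inequality, targets orthogonal to all linear functions of the input contribute only $o(1/\varepsilon)$. A strongly nonlinear task may therefore be served best at a different distance from the critical line, and finding that distance remains open.
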